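\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BP}{\mathbb P}
\newcommand{\CO}{\mathcal O}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\dd}{\mathrm d}

\begin{document}

\title[Algebraic Hyperbolicity of Log Varieties]
{A Short Proof of Chen's Theorem on Algebraic Hyperbolicity of Log Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xi Chen proved that $2g(C)-2+i(C,D)\ge (d-2n)\deg C$ for a very general
hypersurface $D\subset\BP^n$ of degree $d$ and every integral curve
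$C\not\subset D$. We give an elementary proof that uses no family of
curves. We write down one differential on $C$, built from derivations of
the field $\BC$, and count its zeros and poles.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

\subsection{Kobayashi conjecture and Chen's theorem}

Kobayashi's conjecture predicts that $\BP^n\setminus D$ is hyperbolic
when $D$ is a very general hypersurface of degree at least $2n+1$; see
\cite{GHX} for recent progress. Its algebraic counterpart concerns the
Euler characteristics of the curves in $\BP^n\setminus D$.

\begin{defn}
Let $D$ be an effective divisor on a projective variety $X$, and let
$C\not\subset D$ be an integral curve with normalization
$\nu:\Gamma\to C$. We write $g(C)$ for the genus of $\Gamma$ and
$i_X(C,D)$ for the cardinality of the set $\nu^{-1}(D)$.
\end{defn}

After work of G. Xu on the plane \cite{X}, Xi Chen proved the following.
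It is the main theorem of \cite{C} (Theorem 1.7 there), and the purpose
of this paper is to give it a short proof.

\begin{thm}[Chen]\label{main}
Let $n,d\ge1$ and let $D\subset\BP^n$ be a very general hypersurface of
degree $d$. Every integral curve $C\not\subset D$ satisfies
\begin{equation}\label{ineq}
2g(C)-2+i_{\BP^n}(C,D)\ge (d-2n)\deg C.
\end{equation}
More precisely, this holds whenever $D$ has an equation whose
coefficients are algebraically independent over $\BQ$.
\end{thm}

The second assertion implies the first. Indeed, outside countably many
hypersurfaces in $|\CO(d)|$, the ratios of the other coefficients to a
fixed one are algebraically independent. It remains to scale the equation
so that the fixed coefficient is transcendental over these ratios.

If $d\ge 2n+1$, then \eqref{ineq} shows that $\Gamma\setminus\nu^{-1}(D)$
is uniformized by the disk. Liouville's theorem then gives Chen's
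corollary.

\begin{cor}
If $D$ is very general of degree $d\ge2n+1$, then no nonconstant
holomorphic map $\BC\to\BP^n\setminus D$ has its image in an algebraic
curve.
\end{cor}

Chen proves Theorem \ref{main} first for unions of hyperplanes. He then
degenerates $D$ to such a union and controls the limit curves by an
induction over projective towers.

A much shorter proof, and the closest to ours, is due to Pacienza and
Rousseau \cite{PR}, who also treat subvarieties of higher dimension. It
follows the variational method of Clemens, Ein, Voisin and Siu
\cite{Cl,E,V,S}. Using Hilbert schemes and an \'etale base change, they
put $C$ in a family over the space of hypersurfaces, and they take a log
resolution of this family. Working on a cyclic cover, they show that the
logarithmic tangent bundle of the universal pair is globally generated
after a twist by $\CO(1)$. They then restrict logarithmic forms to the
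family and apply adjunction. The refinements by Chen, Riedl and Yeong
\cite{CRY} and by Abe \cite{A} use $GL(n+1)$-equivariant families,
logarithmic normal sheaves and kernel bundles.

\subsection{Basic strategy}

We work only with the given curve and the given equation $F$ of $D$. Let
$y$ be a vector of homogeneous coordinates of $\nu$. We consider the
rational differential
\[
\omega=\frac{\det(y,\dd y,w_1,\dots,w_{n-1})}{F(y)},
\]
where the $w_k$ are explicit expressions of weight two in $y$. To form
them, we apply derivations of $\BC$ to the Laurent coefficients of $y$.
Differentiating the coefficients of a series cannot lower its order, and
for this reason $\omega$ has only simple poles over $D$. The total weight
of $\omega$ in $y$ is $2+2(n-1)-d=2n-d$, which accounts for the constant
in \eqref{ineq}.

The proof occupies Section \ref{sec2}. It uses the extension of
derivations to algebraic extensions, the smoothness of $D$, and the fact
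that a nonzero differential has degree $2g-2$. It needs no parameter
space, degeneration, resolution of a family, group action or positivity
theorem for vector bundles.

The ideas have the following sources. The $w_k$ play the role of the
vector fields with a pole of order one in \cite{V,S,PR}. A determinant of
the same shape appears in \cite[\S2.1]{GHX}, in a model computation for a
family of rational curves. Using derivations of the ground field in place
of deformations is an old idea \cite{Man,B,GG}, and the final count is
like the one in Mason's proof of the $abc$ theorem \cite{Mas}. Our
contribution is the formula \eqref{w} on a single curve, which together
with Lemma \ref{ext} replaces the constructions listed above.

Chen obtains Theorem \ref{main} from a statement about arbitrary smooth
projective varieties. We do not need that statement, but our method also
proves it. Here is the setting.

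Let $X$ be a smooth projective variety and let $V_i\subset H^0(X,L_i)$,
$i\in I$, be finitely many base point free linear systems, with general
members $D_i$. For $J\subset I$ put $L_J=\sum_{i\in J}L_i$ and
$V_J=\bigotimes_{i\in J}V_i$. An element of $V_J$ defines a section of
$L_J$.

\begin{defn}[{\cite[Definition 1.12]{C}}]
A nonempty subset $E\subset I$ is an \emph{effective adjunction sequence}
if, for all $T\subsetneq E$ and $j\in E\setminus T$, the bundle
$L_{E\setminus(T\cup\{j\})}$ is ample on $\bigcap_{i\in T}D_i$.
\end{defn}

\begin{thm}\label{general}
Let $I=\bigsqcup_{\gamma\in\CA\sqcup\CB}I_\gamma$ be a partition and let
the $F_\gamma\in V_{I_\gamma}$ be very general. Put
\[
S=\bigcap_{\alpha\in\CA}\{F_\alpha=0\},\qquad
D=\sum_{\beta\in\CB}\{F_\beta=0\}.
\]
Let $C\subset S$ be an integral curve and let $\varphi(C)$ be a real
number. Suppose that for each $J\subset I$ with $|J|\le\dim S-1$ there is
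an effective adjunction sequence $E\subset I\setminus J$ with
$L_{I\setminus(E\cup J)}\cdot C\ge\varphi(C)$. Then
\[
2g(C)-2+i_X(C,D)\ge\varphi(C).
\]
\end{thm}

The hypothesis is the case $J_1=\emptyset$ of the condition in
\cite[Definition 1.14]{C}. When $\varphi$ is subadditive, the inequality
passes to reduced curves by summing over components. So we recover
\cite[Theorem 1.17]{C}, from which Chen derives his bounds for reducible
divisors, complete intersections and products of projective spaces. The
proof is in Section \ref{sec3}, which is not used for Theorem \ref{main}.

\subsection{Conventions}

\begin{enumerate}
\item Varieties are complex. ``Very general'' means outside a countable
union of proper closed subsets of the parameter space.
\item A derivation is an additive map satisfying the Leibniz rule. No
continuity is assumed.
\item Local parameters on a curve are rational functions, and
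$\ord_q0=\infty$.
\item In Theorem \ref{general}, as in \cite{C}, the components of $D$
that contain $C$ are discarded in computing $i_X(C,D)$.
\end{enumerate}

\section{Proof of Theorem \ref{main}}\label{sec2}

\subsection{Preliminaries}

We use two standard facts about fields of characteristic zero. A
derivation may be prescribed arbitrarily on a transcendence basis, and a
derivation extends uniquely to an algebraic extension.

Let $\Gamma$ be a smooth projective curve with function field $K$. For
nonconstant $z\in K$, the extension $K/\BC(z)$ is algebraic. Hence every
derivation $\delta$ of $\BC$ has a unique extension $\delta^z$ to $K$
with $\delta^zz=0$.

\begin{lem}\label{ext}
\begin{enumerate}
\item If $t\in K$ is also nonconstant, then
$\delta^t=\delta^z+(\delta^tz)\,\dd/\dd z$.
\item If $z$ is a local parameter at $q$ and $u\in K$ has Laurent series
$\sum b_mz^m$, then $\delta^zu$ has Laurent series
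$\sum(\delta b_m)z^m$. In particular,
$\ord_q\delta^zu\ge\ord_qu$.
\end{enumerate}
\end{lem}

\begin{proof}
Each part compares two derivations of $K$, with values in $K$ and in
$\BC((z))$ respectively. They agree on $\BC$ and on $z$, so they agree on
$K$.
\end{proof}

Let $F(X_0,\dots,X_n)$ be a form of degree $d$ whose coefficients are
algebraically independent over $\BQ$. Its discriminant is nonzero, so
$D=\{F=0\}$ is smooth. Write $F^\delta$ for the form obtained by applying
$\delta$ to the coefficients of $F$. These coefficients are part of a
transcendence basis of $\BC/\BQ$, so
\begin{equation}\label{onto}
\text{every form of degree $d$ equals $F^\delta$ for some derivation
$\delta$ of $\BC$.}
\end{equation}
For $y\in K^{n+1}$, the Leibniz rule gives
\begin{equation}\label{chain}
\delta^z\bigl(F(y)\bigr)=F^\delta(y)+\nabla F(y)\cdot\delta^zy.
\end{equation}

\subsection{Proof of Theorem \ref{main}}

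Let $\nu:\Gamma\to C$ be the normalization and put $\Sigma=\nu^{-1}(D)$.
After renumbering the coordinates, $\nu$ is given by a vector
$x=(1,x_1,\dots,x_n)\in K^{n+1}$.

\medskip
\noindent\textbf{Step 1: the differential.}
Fix a point $p\in\Gamma\setminus\Sigma$ where $x$ is regular and
$\dd x\ne0$, and a local parameter $t$ at $p$. Put $c=x(p)$. The linear
forms $\ell_j=X_j-c_jX_0$, $1\le j\le n$, generate the ideal of $\nu(p)$.

Complete $c$ and $(\dd x/\dd t)(p)$ to a basis of $\BC^{n+1}$ by vectors
$v_1,\dots,v_{n-1}$. By Euler's formula, $\nabla F(c)\cdot c\ne0$. So
after adding multiples of $c$ to the $v_k$, we may assume that each form
$\nabla F\cdot v_k$ vanishes at $c$. Then
\[
\nabla F\cdot v_k=\sum_{j=1}^n\ell_jH_{kj}
\]
for some forms $H_{kj}$ of degree $d-2$ (zero if $d=1$). By \eqref{onto}
there are derivations $\delta_{kj}$ of $\BC$ with
$F^{\delta_{kj}}=X_0^2H_{kj}$.

For $y\in K^*x$ and nonconstant $z\in K$, write $y'=\dd y/\dd z$ and
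define
\begin{gather}
w_k=y_0^2\,v_k+\sum_{j=1}^n\ell_j(y)\,\delta_{kj}^zy\ \in K^{n+1},
\label{w}\\
\omega(y)=\frac{\det(y,y',w_1,\dots,w_{n-1})}{F(y)}\,\dd z.\notag
\end{gather}
By \eqref{chain} and the choice of the $\delta_{kj}$,
\begin{equation}\label{key}
\nabla F(y)\cdot w_k=\sum_{j=1}^n\ell_j(y)\,\delta_{kj}^z\bigl(F(y)\bigr).
\end{equation}

\medskip
\noindent\textbf{Step 2: $\omega(y)$ is well defined, homogeneous and
nonzero.}
A change of $z$ preserves $y'\,\dd z$, and by Lemma \ref{ext}(1) it adds
a multiple of $y'$ to each $w_k$. So $\omega(y)$ does not depend on $z$.

Now replace $y$ by $hy$ with $h\in K^*$. Modulo multiples of $y$, this
multiplies $y'$ by $h$ and each $w_k$ by $h^2$. Therefore
\begin{equation}\label{weight}
\omega(hy)=h^{2n-d}\,\omega(y).
\end{equation}

Finally, take $y=x$ and $z=t$. The vectors $\delta_{kj}^tx$ are regular
at $p$ by Lemma \ref{ext}(2), and $\ell_j(c)=0$. Hence $w_k(p)=v_k$, the
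determinant does not vanish at $p$, and $\omega(x)\ne0$.

\medskip
\noindent\textbf{Step 3: the poles.}
Let $q$ be any point of $\Gamma$, with local parameter $z$. Put
$m_q=-\min_{0\le j\le n}\ord_qx_j$ and $y=z^{m_q}x$, so that $y$ is
regular and nonzero at $q$. We claim that
\begin{equation}\label{pole}
\ord_q\omega(y)\ge
\begin{cases}0&\text{if }q\notin\Sigma,\\ -1&\text{if }q\in\Sigma.\end{cases}
\end{equation}
By Lemma \ref{ext}(2), the matrix $A$ with columns
$y,y',w_1,\dots,w_{n-1}$ is regular at $q$. This settles the case
$q\notin\Sigma$, where $u=F(y)$ is a unit.

Let $q\in\Sigma$. By Euler's formula, the chain rule and \eqref{key}, the
entries of the row vector $\nabla F(y)A$ are
\[
d\cdot u,\qquad u',\qquad
\sum_j\ell_j(y)\,\delta_{kj}^zu\quad(1\le k\le n-1).
\]
By Lemma \ref{ext}(2), they all have order at least $\ord_qu-1$.
Multiplying by the adjugate of $A$, we get the same bound for the entries
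of $(\det A)\nabla F(y)$. Since $D$ is smooth, some entry of
$\nabla F(y)$ is a unit at $q$. Thus $\ord_q\det A\ge\ord_qu-1$, which
proves \eqref{pole}.

\medskip
\noindent\textbf{Step 4: the count.}
In the notation of Step 3, \eqref{weight} gives
\[
\ord_q\omega(x)=(d-2n)\,m_q+\ord_q\omega(y).
\]
The divisor $\sum m_q\,q$ is the pullback of the hyperplane $X_0=0$, so
it has degree $\deg C$. Summing over $q$ and using \eqref{pole}, we obtain
\[
2g(C)-2=\sum_q\ord_q\omega(x)\ge(d-2n)\deg C-|\Sigma|.
\]
This is \eqref{ineq}, and Theorem \ref{main} is proved. \qed

\begin{rem}
We used \eqref{onto} only for forms divisible by $X_0^2$. So fix any form
$F_0$ of degree $d\ge2$, and let $F=F_0+X_0^2G$ with $G$ very general of
degree $d-2$. If $D=\{F=0\}$ is smooth, the same proof gives \eqref{ineq}
for all integral curves $C\not\subset D\cup\{X_0=0\}$.
\end{rem}

\section{Proof of Theorem \ref{general}}\label{sec3}

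We use the same determinant. Two further lemmas are needed to match the
hypothesis of the theorem. We keep the notation $L_J$ and $F_\gamma$ for
pullbacks.

\subsection{Two lemmas}

The first lemma and its proof are due to Chen \cite[Lemma 2.1]{C}; we
include the argument. It uses the Kawamata--Viehweg theorem
\cite[Theorem 4.3.1]{L}: if $L$ is nef and big on a smooth projective
variety $Y$, then $H^i(Y,K_Y+L)=0$ for $i>0$.

\begin{lem}\label{adj}
Let $Y$ be a smooth projective variety and let $\mu:Y\to X$ be
generically finite onto its image. If $E$ is an effective adjunction
sequence, then $H^0(Y,K_Y+L_E)\ne0$.
\end{lem}

\begin{proof}
For $T\subset E$ put $Y_T=\bigcap_{i\in T}\mu^{-1}(D_i)$. By Bertini's
theorem, $Y_T$ is empty or smooth of codimension $|T|$, and $\mu$ is
generically finite on each of its components.

Suppose that $T\subsetneq E$ and $\dim Y_T>0$. For each
$j\in E\setminus T$, the bundle $L_{E\setminus(T\cup\{j\})}$ is nef and
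big on every component of $Y_T$. Hence $|E\setminus T|\ge2$, and we can
choose $j$ so that $T'=T\cup\{j\}$ has $Y_{T'}\neq\emptyset$. By
vanishing and adjunction, the restriction
\[
H^0(Y_T,K_{Y_T}+L_{E\setminus T})\longrightarrow
H^0(Y_{T'},K_{Y_{T'}}+L_{E\setminus T'})
\]
is surjective. Starting from $T=\emptyset$ and repeating, we reach a
nonempty finite $Y_{T'}$, for which the target is nonzero.
\end{proof}

The second lemma takes the place of the factors $\ell_j$ in \eqref{w}.
Its proof combines the usual Koszul sections of kernel bundles (see, for
example, \cite[\S2.1]{A}) with Hall's theorem \cite{H}: a finite family
of sets has distinct representatives if, for every $e$, the union of any
$e$ of the sets has at least $e$ elements.

\begin{lem}\label{kernel}
Let $M$ be the direct sum of a trivial bundle on $X$ and the bundles
$M_\gamma=\ker(V_{I_\gamma}\otimes\CO_X\to L_{I_\gamma})$. For $r\ge0$,
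each fiber of $\bigwedge^rM$ is spanned by the images of maps
$\CO_X(-L_J)\to\bigwedge^rM$ with $J\subset I$ and $|J|\le r$.
\end{lem}

\begin{proof}
Fix $c\in X$. Choose a basis of each $V_i$ in which exactly one element
$s_i$ is nonzero at $c$. Call a tensor product
$g=\bigotimes_{i\in I_\gamma}g_i$ of basis elements a monomial, and put
$T(g)=\{i:g_i\ne s_i\}$. The monomials with $T(g)\ne\emptyset$ form a
basis of the fiber of $\bigoplus M_\gamma$ at $c$. The trivial summand is
generated by constant sections. So it suffices, given a set $R$ of such
monomials, to extend their wedge product to a rational section of
$\bigwedge^{|R|}M$ that becomes regular on multiplication by
$\prod_{i\in J}s_i$, with $|J|\le|R|$.

Each $g\in R$ extends to a rational section of its $M_\gamma$ in the
following two ways:
\[
\text{(a)}\quad g-\frac{g_i}{s_i}\,g^{(i)}\quad(i\in T(g)),
\qquad\qquad
\text{(b)}\quad g-\Bigl(\prod_{i\in T(g)}\frac{g_i}{s_i}\Bigr)s_\gamma.
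\]
Here $g^{(i)}$ is $g$ with $g_i$ replaced by $s_i$, and
$s_\gamma=\bigotimes_{i\in I_\gamma}s_i$.

For $R'\subset R$ put $T(R')=\bigcup_{g\in R'}T(g)$. Let $R_0\subset R$
be a maximal subset, possibly empty, with $|T(R_0)|\le|R_0|$. By
maximality, $|T(R')\setminus T(R_0)|\ge|R'|$ for all
$R'\subset R\setminus R_0$. Hall's theorem gives distinct indices
$i(g)\in T(g)\setminus T(R_0)$ for $g\in R\setminus R_0$.

Use (a) with $i=i(g)$ for $g\notin R_0$, and (b) for $g\in R_0$. Since
$s_\gamma\wedge s_\gamma=0$ and the $I_\gamma$ are disjoint, the wedge
product of the sections (b) has denominator $\prod_{i\in T(R_0)}s_i$.
Thus $J=T(R_0)\cup\{i(g):g\in R\setminus R_0\}$ works.
\end{proof}

\subsection{Proof of Theorem \ref{general}}

Let $k\subset\BC$ be a countable algebraically closed field over which
$X$, the $L_i$ and the $V_i$ are defined. As the $F_\gamma$ are very
general, we may assume that all their coefficients, in bases defined over
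$k$, are algebraically independent over $k$.

If some $F_\beta$ vanishes on $C$, move $\beta$ from $\CB$ to $\CA$. This
increases neither $\dim S$ nor $i_X(C,D)$, so we may assume that
$C\not\subset D$. Let $\nu:\Gamma\to C$ be the normalization and put
$\Sigma=\nu^{-1}(D)$.

\medskip
\noindent\textbf{Step 1: the ambient variety.}
Let $Y$ be a resolution, defined over $k$, of the smallest subvariety of
$X$ that contains $C$ and is defined over $k$. (It plays the role of the
variety swept out by a family of curves in \cite{CLR,C}.) Then $\nu$
lifts to a map $f:\Gamma\to Y$ whose image lies in no proper closed
subset defined over $k$. There are only countably many such subsets. So
we can choose $p\in\Gamma\setminus\Sigma$ such that $\dd f(p)\ne0$ and
$c=f(p)$ lies in none of them.

By Bertini's theorem over $k$, the divisors $\{F_\gamma=0\}$ on $Y$ are
smooth and meet transversally. Hence
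$Z=\bigcap_{\alpha\in\CA}\{F_\alpha=0\}\subset Y$ is smooth, contains
$f(\Gamma)$, and has pure dimension $r+1\le\dim S$ for some $r\ge0$.

Near each point of $f(\Gamma)$, choose trivializations of the $L_i$ and
\'etale coordinates $\xi_j$ on $Y$, all defined over $k$. Put
$u_\gamma=F_\gamma\circ f$. For a $k$-derivation $\delta$ of $\BC$ and a
local parameter $z$ at $q\in\Gamma$, set
\[
\delta^zf=\sum_j\delta^z(\xi_j\circ f)\,\frac{\partial}{\partial\xi_j}.
\]
By Lemma \ref{ext}, this section of $f^*T_Y$ is regular at $q$, and a
change of $z$ alters it by a multiple of $f'=\dd f/\dd z$. We have
$\dd h(\delta^zf)=\delta^z(h\circ f)$ for all $h\in k(Y)$, because both
sides are $k$-derivations in $h$ that agree on the $\xi_j$. So
$\delta^zf$ does not depend on the coordinates, and
\begin{equation}\label{chain2}
\delta^zu_\gamma=F_\gamma^\delta\circ f+\dd F_\gamma(\delta^zf).
\end{equation}

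\medskip
\noindent\textbf{Step 2: the derivations.}
The numbers $\xi_j(c)$ are algebraically independent over $k$. Multiply
the $F_\beta$, $\beta\in\CB$, by very general constants. Then the
$\xi_j(c)$ and the $F_\beta(c)$ together are algebraically independent
over $k$, and our assumption on the coefficients still holds.

Complete $f'(p)$ to a basis of $T_cZ$ by vectors $v_1,\dots,v_r$. Choose
$k$-derivations $\delta_1,\dots,\delta_r$ of $\BC$ with
\[
\delta_l\bigl(\xi_j(c)\bigr)=\dd\xi_j(v_l),\qquad
\delta_l\bigl(F_\gamma(c)\bigr)=\dd F_\gamma(v_l).
\]
For $\gamma\in\CA$ the second condition is automatic, as both sides are
zero. With $z$ a local parameter at $p$, Lemma \ref{ext}(2) and
\eqref{chain2} give
\begin{equation}\label{atp}
(\delta_l^zf)(p)=v_l,\qquad F_\gamma^{\delta_l}(c)=0
\quad\text{for all }\gamma.
\end{equation}

Let $\Delta$ be a finite-dimensional complex vector space of
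$k$-derivations of $\BC$ that contains the $\delta_l$ and maps onto
$\bigoplus V_{I_\gamma}$ under $\delta\mapsto(F_\gamma^\delta)_\gamma$.
Splitting this surjection, we see that
\[
M=\ker\Bigl(\Delta\otimes\CO_X\to\bigoplus_\gamma L_{I_\gamma}\Bigr)
\]
is a bundle as in Lemma \ref{kernel}.

\medskip
\noindent\textbf{Step 3: the differential.}
Extend $\delta\mapsto\delta^z$ linearly over $\CO_\Gamma$. For a local
section $\theta$ of $\nu^*M$, equation \eqref{chain2} becomes
$\dd F_\gamma(\theta^zf)=\theta^zu_\gamma$. Since $u_\alpha=0$ for
$\alpha\in\CA$, the vector $\theta^zf$ is tangent to $Z$. Define
\[
\Psi(\theta_1\wedge\dots\wedge\theta_r)=
\frac{f'\wedge\theta_1^zf\wedge\dots\wedge\theta_r^zf}
{\prod_{\beta\in\CB}u_\beta}\,\dd z.
\]
This does not depend on $z$. By adjunction for $Z$, it is a rational
differential with values in $-f^*(K_Y+L_I)$. It is regular at the points
outside $\Sigma$ where the $\theta_l$ are regular.

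Let $q\in\Sigma$, with local parameter $z$. The $F_\beta$ that vanish at
$f(q)$ are part of a coordinate system on $Z$. In these coordinates, the
row of the matrix $(zf',\theta_1^zf,\dots,\theta_r^zf)$ belonging to
$F_\beta$ is
\[
(zu_\beta',\ \theta_1^zu_\beta,\ \dots,\ \theta_r^zu_\beta).
\]
It is divisible by $u_\beta$, by Lemma \ref{ext}(2). So the pole at $q$
is at most simple, and we have a map of vector bundles
\[
\Psi:\ \textstyle\bigwedge^r\nu^*M\longrightarrow
\CO_\Gamma\bigl(K_\Gamma+\Sigma-f^*(K_Y+L_I)\bigr).
\]
By \eqref{atp}, the element $\delta_1\wedge\dots\wedge\delta_r$ lies in
the fiber of the source at $p$, and its image is nonzero.

\medskip
\noindent\textbf{Step 4: the count.}
By Lemma \ref{kernel}, there is a set $J$ with $|J|\le r\le\dim S-1$ such
that $\nu^*\CO_X(-L_J)$ has a nonzero map to the target of $\Psi$. Let
$E\subset I\setminus J$ be given by the hypothesis. Comparing degrees, we
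get
\[
2g(C)-2+|\Sigma|\ \ge\ \deg f^*(K_Y+L_{I\setminus J})\ \ge\
\deg f^*(K_Y+L_E)+\varphi(C).
\]
By Lemma \ref{adj}, $K_Y+L_E$ has a nonzero section, and hence one
defined over $k$. Such a section does not vanish identically on
$f(\Gamma)$. Thus $\deg f^*(K_Y+L_E)\ge0$, and Theorem \ref{general}
follows. \qed

\begin{thebibliography}{GHX}

\bibitem[A]{A} T. Abe, \emph{Lang--Vojta conjecture over function fields
for very general log projective spaces}, arXiv:2606.14074.

\bibitem[B]{B} A. Buium, \emph{Differential Function Fields and Moduli of
Algebraic Varieties}, Lecture Notes in Math. 1226, Springer, 1986.

\bibitem[C]{C} X. Chen, \emph{On algebraic hyperbolicity of log
varieties}, Commun. Contemp. Math. \textbf{6} (2004), 513--559. Numbering
refers to arXiv:math/0111051.

\bibitem[CRY]{CRY} X. Chen, E. Riedl and W. Yeong, \emph{Algebraic
hyperbolicity of complements of generic hypersurfaces in projective
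spaces}, arXiv:2208.07401.

\bibitem[CLR]{CLR} L. Chiantini, A. F. Lopez and Z. Ran,
\emph{Subvarieties of generic hypersurfaces in any variety}, Math. Proc.
Cambridge Philos. Soc. \textbf{130} (2001), 259--268.

\bibitem[Cl]{Cl} H. Clemens, \emph{Curves on generic hypersurfaces}, Ann.
Sci. \'Ecole Norm. Sup. \textbf{19} (1986), 629--636.

\bibitem[E]{E} L. Ein, \emph{Subvarieties of generic complete
intersections}, Invent. Math. \textbf{94} (1988), 163--169.

\bibitem[GG]{GG} M. Green and P. Griffiths, \emph{On the Tangent Space to
the Space of Algebraic Cycles on a Smooth Algebraic Variety}, Ann. of
Math. Studies 157, Princeton Univ. Press, 2005.

\bibitem[GHX]{GHX} B. Guo, L. Hou and S.-Y. Xie, \emph{Kobayashi
hyperbolicity conjecture}, arXiv:2612.13488.

\bibitem[H]{H} P. Hall, \emph{On representatives of subsets}, J. London
Math. Soc. \textbf{10} (1935), 26--30.

\bibitem[L]{L} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I},
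Springer, 2004.

\bibitem[Man]{Man} Yu. I. Manin, \emph{Rational points on algebraic
curves over function fields}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{27}
(1963), 1395--1440.

\bibitem[Mas]{Mas} R. C. Mason, \emph{Diophantine Equations over Function
Fields}, London Math. Soc. Lecture Note Ser. 96, Cambridge Univ. Press,
1984.

\bibitem[PR]{PR} G. Pacienza and E. Rousseau, \emph{On the logarithmic
Kobayashi conjecture}, J. Reine Angew. Math. \textbf{611} (2007),
221--235.

\bibitem[S]{S} Y.-T. Siu, \emph{Hyperbolicity in complex geometry}, in
The Legacy of Niels Henrik Abel, Springer, 2004, 543--566.

\bibitem[V]{V} C. Voisin, \emph{On a conjecture of Clemens on rational
curves on hypersurfaces}, J. Differential Geom. \textbf{44} (1996),
200--213; correction, ibid. \textbf{49} (1998), 601--611.

\bibitem[X]{X} G. Xu, \emph{On the complement of a generic curve in the
projective plane}, Amer. J. Math. \textbf{118} (1996), 611--620.

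\end{thebibliography}

\end{document}
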